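\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\bp}{\bar p}
\allowdisplaybreaks

\title{Stacked underdominant clines without quasi-linkage equilibrium:\\ existence, stability and speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two identical underdominant loci in a one-dimensional habitat, with heterozygote cost $S$, homozygote advantage $s$ and recombination rate $r$. Alfaro, Griette, Roze and Sarels constructed traveling stacked clines for a scalar approximation of this model, when $S<4r$ and $s$ is small. We remove both restrictions, and then the approximation itself. For all $r>0$ and $0\le s<S$, the full system has a stacked front, and every such front is linearly stable against separation of the two clines. When $r\ge S+s$ the front is unique and stable, it attracts all stacked front-like data, and for $s>0$ its speed lies strictly between $s/\sqrt S$ and $\sqrt2\,s/\sqrt S$. These two values are the limits of the speed as $r\to\infty$ and $r\to0$. A stable front obeying the same bounds exists for every $r$ when $s$ is small.

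\medskip
\noindent\underline{Keywords:} underdominance, linkage disequilibrium, traveling wave, cooperative system, maximum principle.

\medskip
\noindent\underline{AMS Subject Classifications:} 92D10, 35C07, 35K57, 35B35.
\end{abstract}

\section{Introduction}

When heterozygotes are less fit than both homozygotes, the contact between two populations carrying different alleles produces a narrow cline \cite{Baz,Bar79}. With a heterozygote cost $S$, an advantage $s<S$ for one allele and unit diffusivity, a single cline is a bistable front of speed $s/\sqrt S$. With two loci, dispersal creates linkage disequilibrium, so that selection at each locus also acts on the other. Slatkin \cite{Sla} and Barton \cite{Bar83} showed, by approximations and simulations, that the clines then steepen and draw together.

Alfaro, Griette, Roze and Sarels \cite{AGRS} began the rigorous study of such {\it stacked} clines. From the system for the allele frequencies $p,q$ and the disequilibrium $D$, they pass to a scalar equation by imposing $p=q$ and a {\it quasi-linkage equilibrium} approximation. Assuming $S<4r$, they construct a stable standing wave of that equation for $s=0$. Their main result \cite[Theorem 4.1]{AGRS} is that a traveling wave emerges from it for small $s>0$. An expansion in $s$ and $S/r$ then indicates that two stacked clines outrun a single one. The full system is studied there numerically. Other rigorous results on two-locus clines that we know of concern stationary clines in a heterogeneous environment, for strong or weak recombination \cite{Bur,SLB}.

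We first extend the result of \cite{AGRS} to all $r>0$ and $0\le s<S$, with uniqueness, global stability and the inequality $c>s/\sqrt S$ (Theorem \ref{thm:qle}). Our main result, Theorem \ref{thm:main}, concerns the full system. Stacked fronts exist for all parameters, and the constraint $p=q$ is always linearly stable. If $r\ge S+s$, which includes the regime $r\gg S$ of the approximation, we prove uniqueness, nonlinear stability and two-sided bounds on the speed. The fronts persist when the two loci differ slightly (Corollary \ref{cor:unequal}). For $r<S+s$ we obtain full stability and the two-sided bounds only when $s$ is small.

Three observations drive the proofs. The operator governing the separation of the clines has an explicit positive supersolution. The stacked system is cooperative in suitable gamete variables when $r\ge S+s$. Finally, the standing wave, moved at speed $s/\sqrt S$ or $\sqrt2\,s/\sqrt S$, is respectively a subsolution or a supersolution. We combine them with classical tools: the sub- and supersolutions of Fife and McLeod \cite{FM}, a squeezing argument in the manner of Chen \cite{Chen}, and moving planes \cite{GNN}. For the general theory of fronts in cooperative systems see \cite{VVV}.

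\medskip

Section \ref{s:model} presents the model and the results. Section \ref{s:exist} constructs the fronts and shows that they do not split. Sections \ref{s:rest} and \ref{s:motion} treat standing and traveling fronts, and Section \ref{s:speed} is devoted to the speed. Section \ref{s:conc} lists what remains open. General tools are gathered in the Appendix.

\section{The model and the main results}\label{s:model}

\subsection{The two-locus system}

Let $u,v,w,z$ be the frequencies of the gametes $AB,Ab,aB,ab$. Set $p=u+v$, $q=u+w$, $D=uz-vw=u-pq$, and $a_A=S_A(2p-1)+s_A$, $a_B=S_B(2q-1)+s_B$. With unit diffusivity, the model of \cite{Bar83,AGRS} is
\begin{equation}\label{gam}
\begin{cases}
u_t=u_{xx}+[(1-p)a_A+(1-q)a_B]\,u-rD,\\
v_t=v_{xx}+[(1-p)a_A-q\,a_B]\,v+rD,\\
w_t=w_{xx}+[-p\,a_A+(1-q)a_B]\,w+rD,\\
z_t=z_{xx}-[p\,a_A+q\,a_B]\,z-rD,
\end{cases}
\qquad u+v+w+z=1 .
\end{equation}
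It has three independent unknowns and preserves nonnegativity. In the variables used in \cite{AGRS} it reads
\begin{equation}\label{pqD}
\begin{cases}
p_t=p_{xx}+a_A\,p(1-p)+a_BD,\\
q_t=q_{xx}+a_B\,q(1-q)+a_AD,\\
D_t=D_{xx}+2p_xq_x-[r+(2p-1)a_A+(2q-1)a_B]D .
\end{cases}
\end{equation}
Except in Corollary \ref{cor:unequal}, we take $S_A=S_B=S$ and $s_A=s_B=s$. A solution is {\it stacked} if $p=q$, that is $v=w$. This property is preserved in time. Replacing $D$ by $2p_x^2/r$ gives the equation studied in \cite{AGRS},
\begin{equation}\label{qle}
p_t=p_{xx}+\big(S(2p-1)+s\big)\Big(p(1-p)+\frac2r\,p_x^2\Big).
\end{equation}

\subsection{Stacked fronts}

Throughout the paper we write
\[
\xi=2p-1,\quad a=S\xi+s,\quad m=p(1-p),\quad h=m+D,\quad P=-p',\quad L=\frac{d^2}{dx^2}+c\frac d{dx},
\]
and $p_*=\frac12(1-s/S)$ for the zero of $a$. In a stacked state, $v=m-D$, $u=p^2+D$, $z=(1-p)^2+D$ and $h=2m-v$. A {\it stacked front} of speed $c$ is a solution on $\R$ of
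\begin{equation}\label{front}
Lp+ah=0,\qquad Lv-(r+\xi a)v=-rm,
\end{equation}
such that $p'<0$, $p(-\infty)=1$, $p(+\infty)=0$ and $0\le v\le m$. It is a traveling wave of \eqref{gam}, and it satisfies
\begin{equation}\label{eqD}
LD-(r+2\xi a)D=-2P^2 .
\end{equation}
By the strong maximum principle, $v>0$ and $D>0$.

We call a front {\it stable} if it is spectrally stable, in the sense of the Appendix, for the whole system \eqref{gam}. Every solution that starts uniformly close to it, stacked or not, then converges exponentially to one of its translates.

\subsection{Main results}

\begin{thm}[The full system]\label{thm:main}
Let $S>0$, $r>0$ and $0\le s<S$.
\begin{enumerate}
\item[(i)] A stacked front exists. For every stacked front, the linearized equation for $p-q$ is exponentially stable, and $c>0$ if $s>0$.
\item[(ii)] For fixed $S$ and $s$, the speeds of stacked fronts tend to $s/\sqrt S$ as $r\to\infty$, and to $\sqrt2\,s/\sqrt S$ as $r\to0$.
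\item[(iii)] Let $r\ge S+s$. The stacked front is unique up to translation, and it is stable. Every stacked solution with continuous nonnegative initial frequencies such that $p(0,-\infty)=1$, $p(0,+\infty)=0$ converges to one of its translates, uniformly in $x$ and exponentially in $t$. If $s>0$, then
\begin{equation}\label{bounds}
\frac{s}{\sqrt S}<c<\frac{\sqrt2\,s}{\sqrt S}.
\end{equation}
\item[(iv)] For every $r>0$ there is $s_0=s_0(r,S)>0$ such that, for $0\le s<s_0$, there is a stable stacked front. It satisfies \eqref{bounds} if $s>0$.
\end{enumerate}
\end{thm}

\begin{cor}[Unequal loci]\label{cor:unequal}
Let $(S,s,r)$ be as in (iii) or (iv). If $(S_A,S_B,s_A,s_B)$ is close enough to $(S,S,s,s)$, then \eqref{gam} has a stable traveling wave with nonnegative frequencies connecting $u=1$ to $z=1$. In this wave the two clines move at a common speed.
\end{cor}

\begin{thm}[The quasi-linkage equilibrium equation]\label{thm:qle}
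Let $S>0$, $r>0$ and $0\le s<S$. Equation \eqref{qle} has a traveling wave with values in $[0,1]$ connecting $1$ to $0$. It is decreasing and unique up to translation. Every solution with continuous initial datum in $[0,1]$ such that $\liminf_{-\infty}p(0,\cdot)>p_*>\limsup_{+\infty}p(0,\cdot)$ converges uniformly and exponentially to one of its translates. If $s>0$, then $c>s/\sqrt S$.
\end{thm}

Rescaling $t$ by $S$ and $x$ by $\sqrt S$ replaces $(S,s,r,c)$ by $(1,s/S,r/S,c/\sqrt S)$. {\bf From now on $S=1$}, so that $a=\xi+s$ and $-\frac14\le\xi a\le2$.

\section{Stacked fronts for all parameters}\label{s:exist}

\subsection{Construction}

\begin{lem}[Compactness]\label{lem:comp}
Let $p_n''+c_np_n'+a(p_n)h_n=0$ on $\R$, where $h_n$ is continuous and $m(p_n)\le h_n\le2m(p_n)$. Assume that $p_n'<0$, $p_n(-\infty)=1$, $p_n(0)=p_*$ and $p_n(+\infty)=0$. Then $|c_n|\le4$, $(p_n)$ is bounded in $C^2$, and a subsequence converges in $C^1_{\rm loc}$ to a function $p$ with $p'<0$, $p(-\infty)=1$, $p(+\infty)=0$.
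\end{lem}

\begin{proof}
We drop the index and regard $P$ as a function of $p$. It vanishes at $0$ and $1$, and $dP/dp=c-ah/P$ with $|ah|\le4\min(p,1-p)$. If $c>4$, then $dP/dp>4$ on $(0,p_*)$, and the graph cannot return to the line $P=2p$, on which $dP/dp>2$. This contradicts $P(1)=0$. The case $c<-4$ is symmetric. The $C^2$ bound follows by interpolation. Integrating $P\,dP/dp=cP-ah$ gives
\[
P(p_*)^2\ge2\int_0^{p_*}|a|m\,dp\quad\text{if }c\ge0,\qquad P(p_*)^2\ge2\int_{p_*}^1am\,dp\quad\text{if }c\le0 .
\]
Hence a limit $p$ is nonincreasing, has $p'(0)<0$, and solves $Lp+ah=0$ almost everywhere, with $m\le h\le 2m$. By Gronwall's lemma, $0<p<1$. Since $(Pe^{cx})'=ahe^{cx}$, the nonnegative function $Pe^{cx}$ is strictly monotone on each side of $0$, so it is positive. The limits $p(\pm\infty)$ are zeros of $am$ other than $p_*$.
\end{proof}

\begin{prop}[Existence]\label{prop:exist}
A stacked front exists for all $r>0$ and $0\le s<1$. If $s=0$, there is one with $c=0$, $p(-x)=1-p(x)$ and $v(-x)=v(x)$.
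\end{prop}

\begin{proof}
Let $\mathcal C=\{g\in C[0,1]:0\le g\le m\}$. If $g\in\mathcal C$ is a polynomial, then $a(2m-g)$ is bistable. Theorem \ref{thm:FM} gives a unique front $(c,p)$ for it with $p(0)=p_*$. Let $V$ be the unique bounded solution of
\[
LV-(r+\xi a+2)V=-rm-2g(p).
\]
Since $Lm=-2P^2+\xi a(2m-g)$, we have
\[
Lm-(r+\xi a+2)m+rm+2g=-2P^2+(\xi a-2)(m-g)\le0 .
\]
Thus $0\le V\le m$, and $Tg:=V\circ p^{-1}$ belongs to $\mathcal C$.

The functions $V$ are bounded in $C^2$, and $Tg\le m$. By Lemma \ref{lem:comp}, the range of $T$ is therefore relatively compact in $\mathcal C$. Moreover, if $g_n\to g$ uniformly, then along a subsequence $(c_n,p_n,V_n)$ converges to a solution of the two equations associated with $g$, and $Tg_n\to V\circ p^{-1}$ uniformly.

The Bernstein operator $B_n$ is positive and $B_nm=(1-\frac1n)m$, so it maps $\mathcal C$ into itself. The map $T\circ B_n$ is compact, and it is continuous by uniqueness of $(c,p,V)$. Schauder's theorem gives a fixed point $g_n$. Along a subsequence $g_n\to g$, hence $B_ng_n\to g$. In the limit $V=g(p)$, and the two equations become \eqref{front}.

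If $s=0$, we work with functions satisfying $g(1-p)=g(p)$. By uniqueness, $c=0$ and all the steps preserve the symmetry.
\end{proof}

\subsection{The clines do not come apart}

System \eqref{gam} is invariant under the exchange of $v$ and $w$. Its linearization at a stacked front therefore splits into the linearization of \eqref{front} and a scalar operator acting on $v-w=p-q$. Subtracting the first two equations of \eqref{pqD}, we find that this operator is
\[
\mathcal T=L+2m-\xi a-2D .
\]

\begin{prop}[Stability against separation]\label{prop:sep}
For every stacked front, the spectrum of $\mathcal T$ lies in a half-plane $\{\operatorname{Re}\lambda\le-\omega\}$ with $\omega>0$.
\end{prop}

\begin{proof}
Set $b=am/P$ and $\psi(x)=\exp\int_0^x(b-c)$. From $P'=ah-cP$ and $(am)'=-(2m-\xi a)P$ we get
\[
\frac{L\psi}{\psi}=b'+b^2-cb=-(2m-\xi a)-\frac{a^2m(h-m)}{P^2}.
\]
Hence
\begin{equation}\label{psi}
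\mathcal T\psi=-\Big(2+\frac{a^2m}{P^2}\Big)D\,\psi<0 .
\end{equation}
The potential of $\mathcal T$ tends to $-(1\mp s)<0$ at $\pm\infty$, so Lemma \ref{lem:mp}(b) applies.
\end{proof}

Thus a stacked front is stable as soon as it is spectrally stable for the two-component system \eqref{front}.

\section{Clines at rest ($s=0$)}\label{s:rest}

In this section $r>0$ is arbitrary and $(p,v)$ is the symmetric front of Proposition \ref{prop:exist}. We write $\bp=1-p$. On $x\ge0$ we set $\eta=-\xi\ge0$, so that $\eta'=2P$, $m'=-\eta P$, $P'=-\eta h$ and $2\bp-\eta=1$.

\subsection{Shape of the standing wave}

The speed bounds will come from the following pointwise estimates.

\begin{prop}[Slopes of the standing wave]\label{prop:shape}
On $[0,\infty)$, the three functions
\[
\frac Ph,\qquad j=\frac{v'}{\xi v},\qquad k=\frac{-u'}{2\bp u}
\]
take their values in $(1/\sqrt2,1)$.
\end{prop}

\begin{proof}
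{\bf 1. Behaviour at $+\infty$.} Let $\rho=P/m$ and $\theta=D/m\in(0,1)$. We have
\begin{equation}\label{P2}
P^2=2\int_0^p\eta m(1+\theta)\,dp,\qquad m^2=2\int_0^p\eta m\,dp,
\end{equation}
so $1<\rho<\sqrt2$. As $\rho=-(\log(p/\bp))'$, we get $C^{-1}e^{-\sqrt2x}\le m\le Ce^{-x}$. Fix $\gamma$ with $\sqrt2<\gamma<\min(2,\sqrt{2+r})$. By \eqref{eqD}, $D''\ge\gamma^2D-Ce^{-2x}$ for large $x$. Hence $D$ and $u=p^2+D$ are $O(e^{-\gamma x})$. It follows that $\theta\to0$ and $\rho\to1$.

\smallskip
{\bf 2. The ratio $P/h$.} From \eqref{front} and \eqref{eqD},
\[
v''=(r+\eta^2)v-rm,\qquad (m^2\theta')'=mv\Big[\frac{r\theta}{1-\theta}+\eta^2\theta-\frac{2P^2}{m}\Big].
\]
Note that $(P^2/m)'=-\eta P(2hm-P^2)/m^2<0$. So the bracket is strictly increasing on any interval where $\theta$ increases. Suppose that $\theta'(x_1)>0$ with $x_1>0$, and let $x_0\ge0$ be the last zero of $\theta'$ before $x_1$. The bracket is nonnegative at $x_0$. Then $m^2\theta'$ increases on $(x_0,\infty)$ and $\theta$ is unbounded, which is absurd. Thus $\theta'\le0$. The same argument gives $v'\le0$.

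Now \eqref{P2} yields $P^2\le mh$, so that
\begin{equation}\label{half}
P<h,\qquad P-m\le D/2 .
\end{equation}
Also $(2P^2-h^2)'=2hv'\le0$. As $v>0$ and $P,h,v$ vanish at $+\infty$, we obtain $2P^2>h^2$.

\smallskip
{\bf 3. The ratio $j$.} The function $j$ is smooth, even and nonnegative on $\R$. Let $N=rD/v$. The equation for $v$ gives
\[
\eta j'=N-2Pj-(1-j^2)\eta^2,\qquad N'=-\eta N\,\frac{P-jm}{D}.
\]
Differentiating the first identity,
\[
\eta j''+(4P-2j\eta^2)j'=-\eta\,\Sigma,\qquad \Sigma:=4(1-j^2)P-2hj+N\,\frac{P-jm}{D}.
\]
At a critical point we thus have $j''=-\Sigma$ if $x>0$, and $3j''=-\Sigma$ if $x=0$.

If $j\ge1$ at such a point, then $0<N\le2Pj$, and \eqref{half} gives $\Sigma\le Pj-2hj<0$. So $j$ has no local maximum with value $\ge1$. If $j$ reached $1$, it would then exceed a constant larger than $1$ for all large $x$. Since
\[
\big(\log(v/m)\big)'=\eta(\rho-j),
\]
this would contradict $v/m\to1$.

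If $j\le1/\sqrt2$ at a critical point, then $\Sigma>2P-\sqrt2\,h>0$. So $j$ has no local minimum with value $\le1/\sqrt2$. If $j$ reached $1/\sqrt2$, it would stay below this value afterwards, and $v/m$ would be unbounded.

\smallskip
{\bf 4. The ratio $k$.} We have $-u'=P-j\eta v>0$, so $k>0$. Also $k(0)=P(0)/h(0)\in(1/\sqrt2,1)$. Let $M=rD/u$. From $u''=2\bp\eta u+rD$,
\[
2\bp k'=4k^2\bp^2-2\bp\eta-2kP-M,\qquad M'=2Mp\,\frac{P-km}{D}.
\]
At a critical point, therefore,
\[
\bp k''=(4k^2\bp-2\bp-\eta)P+k\eta h-Mp\,\frac{P-km}{D}.
\]
If $k\ge1$ there, then $0<M\le2\bp+4(k^2-1)\bp^2$, and \eqref{half} gives
\[
\bp k''\ge P-m+(k^2-1)\bp\,(4P-2m)>0 .
\]
If $k\le1/\sqrt2$ there, then
\[
\bp k''=2(2k^2-1)\bp P-\eta(P-kh)-Mp\,\frac{P-km}D<0 .
\]
As in Step 3, if $k$ left $(1/\sqrt2,1)$, then for large $x$ either $k\ge1+\delta$ or $k\le1/\sqrt2-\delta$, with $\delta>0$. In the first case, $(\log(u/p^2))'=2\bp(\rho-k)$ contradicts $u\ge p^2$. In the second case, $u'/u\ge-\sqrt2$ contradicts $u=O(e^{-\gamma x})$.
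\end{proof}

On $x\ge0$ we have $z'=P+j\eta v$ and $2pz=h+\eta v$. Together with $u(-x)=z(x)$, Proposition \ref{prop:shape} therefore gives
\begin{equation}\label{slopes}
0<-u'<2\bp u<-\sqrt2\,u',\qquad 0<z'<2pz<\sqrt2\,z'\qquad\text{on }\R .
\end{equation}

\subsection{Stability of the standing wave}

\begin{prop}[Stability for all $r$]\label{prop:stab0}
The symmetric standing front is stable.
\end{prop}

\begin{proof}
By Proposition \ref{prop:sep}, it is enough to study the linearization of \eqref{front},
\[
\A_0(\varphi,\zeta)=\big(\varphi''+2(h-\xi^2)\varphi-\xi\zeta,\ \ \zeta''-(r+\xi^2)\zeta-\xi(r+4v)\varphi\big).
\]
It preserves the class (I) where $\varphi$ is even and $\zeta$ is odd, and the class (II) where $\varphi$ is odd and $\zeta$ is even. Each class gives a problem on $(0,\infty)$ with one Neumann and one Dirichlet condition. On this half-line the off-diagonal coefficients are positive.

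In class (I), $\Psi=(P,-v')$ is positive on $(0,\infty)$ and $\A_0\Psi=0$. In class (II), $\Psi=(xP,\,2v-xv')$ is positive on $(0,\infty)$, and
\[
\A_0\Psi=-2(p'',v'')+(-2\xi v,-2rm)=\big(4\xi D,\,-2(r+\xi^2)v\big)<0 .
\]
By Lemma \ref{lem:mp}(b), $0$ is a simple eigenvalue and there is no other in $\{\operatorname{Re}\lambda\ge0\}$.
\end{proof}

\section{Clines in motion}\label{s:motion}

\subsection{Uniqueness and stability when $r\ge1+s$}\label{ss:coop}

We describe stacked states by $W=(u,1-z)$. Then $p=\frac12(W_1+W_2)$, and $W$ ranges over the triangle $\T=\{0\le W_1\le W_2\le1\}$. Inequalities between vectors are componentwise, and $\one=(1,1)$. The system becomes
\begin{equation}\label{W}
W_t=W_{xx}+F(W),\qquad F=\big(2(1-p)au-rD,\ \ 2paz+rD\big),\quad D=u-p^2 .
\end{equation}
Since $u=p-v$, $z=1-p-v$ and $r\ge1+s$, we have on $\T$
\begin{equation}\label{coop}
\begin{aligned}
\partial_2F_1&=rp+u(3-s-4p)\ge rp-(1+s)u\ge(1+s)v,\\
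\partial_1F_2&=r(1-p)+z(4p-1+s)\ge r(1-p)-(1-s)z\ge(1-s)v .
\end{aligned}
\end{equation}
So \eqref{W} is cooperative on $\T$, strictly in its interior. The eigenvalues of $DF$ are $-(1-s)$ and $-r-2(1-s)$ at $0$, and $-(1+s)$ and $-r-2(1+s)$ at $\one$.

Let $U$ be a stacked front, written in these variables. It takes its values in the interior of $\T$.

\begin{lem}[Monotonicity]\label{lem:mono}
We have $U'<0$, and the front is stable.
\end{lem}

\begin{proof}
The operator $\mathcal M=L+2(1-p)a-r$ has a potential with negative limits at $\pm\infty$, and $\mathcal Mu=-rp^2<0$. Differentiating, $\mathcal Mu'=2P\,\partial_2F_1>0$. Lemma \ref{lem:mp}(a) with $\Psi=u$ gives $u'\le0$, and hence $u'<0$. In the same way, with $L-2pa-r$, we get $z'>0$. Now Lemma \ref{lem:mp}(b) applies to $L+DF(U)$ with $\Psi=-U'$, and Proposition \ref{prop:sep} concludes.
\end{proof}

The next lemma follows \cite{FM} and \cite{Chen}. Some care is needed because $F$ is not cooperative outside $\T$.

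\begin{lem}[Trapping]\label{lem:trap}
Let $\Phi\in C^2(\R;\T)$ satisfy $\Phi'<0$, $\Phi(-\infty)=\one$, $\Phi(+\infty)=0$, $\Phi'(\pm\infty)=0$ and $\Phi''+\gamma\Phi'+F(\Phi)\ge0$. Let $W$ be a $\T$-valued solution of \eqref{W}, written in the frame moving at speed $\gamma$.
\begin{enumerate}
\item[(a)] There are $\delta_0,K,\omega>0$, independent of $W$, such that $W(0,\cdot)\ge\Phi-\delta\one$ with $0<\delta\le\delta_0$ implies
\[
W(t,x)\ge\Phi(x+K\delta)-K\delta e^{-\omega t}\one .
\]
\item[(b)] Let $Y$ be continuous with $Y>\Phi$ on $\R$. There is $\tau>0$ such that, if $W(0,\cdot)$ is uniformly close enough to $Y$, then $W(t,\cdot)\ge\Phi(\cdot-\tau)-o(1)$ uniformly as $t\to\infty$.
\end{enumerate}
The reversed statements hold if $\Phi''+\gamma\Phi'+F(\Phi)\le0$.
\end{lem}

\begin{proof}
(a) Choose a smooth vector function $E\ge\one$, constant near $\pm\infty$, with $DF(\one)E(-\infty)<0$ and $DF(0)E(+\infty)<0$. Let $\ep=\delta e^{-\omega t}$, $y=x+K(\delta-\ep)$ and $V=\Phi(y)-\ep E(y)$. Then
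\[
V_t-V_{xx}-\gamma V_x-F(V)\le\ep\big[K\omega\Phi'+\omega E+E''+\gamma E'+DF(\Phi)E\big]+O(\ep^2).
\]
We take $\omega$ small to control the bracket for large $|y|$, then $K$ large to control it elsewhere, and then $\delta_0$ small. The right-hand side is then at most $-\omega\ep\one$.

Suppose that $W\in\T$, $V\le W$, $V_i=W_i$, and that $V$ is within distance $d$ of $\T$. The segment from $W$ to $V$ is parallel to an axis. Its part outside $\T$ has length $O(d)$, and on that part the cross derivative of $F_i$ is at least $-Cd$, by \eqref{coop}. Hence $F_i(V)\le F_i(W)+Cd^2$. For our function $V$ we have $d=O(\ep)$, so this error is absorbed by $-\omega\ep$ if $\delta_0$ is small. The usual first-contact proof of the comparison principle then gives $W\ge V$. Enlarging $K$, we obtain (a).

(b) Since $\Phi'(\pm\infty)=0$ and $Y-\Phi$ is bounded below by a positive constant on compact sets, we have $Y\ge\Phi(\cdot-2\tau)-\frac{\tau}{2K}\one$ for small $\tau>0$. Apply (a) to $\Phi(\cdot-2\tau)$ with $\delta=\tau/K$.
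\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii), except for \eqref{bounds}]
Let $W$ be a solution as in the statement, written in the frame of $U$. Let $\tau_-$ be the largest $\tau$ such that $W\ge U(\cdot-\tau)-o(1)$ uniformly as $t\to\infty$. Let $\tau_+$ be the smallest $\tau$ such that $W\le U(\cdot-\tau)+o(1)$. By Lemma \ref{lem:trap}(a) both are finite, and $\tau_-\le\tau_+$.

Suppose that $\tau_-<\tau_+$. Along some sequence $t_n\to\infty$, $W(t_n+t,\cdot)$ converges uniformly on $\R$ to a solution $W_\infty(t,\cdot)$ lying between $U(\cdot-\tau_-)$ and $U(\cdot-\tau_+)$. At $t=0$ it differs from one of them, say the first. By \eqref{coop} and the strong maximum principle, $W_\infty(1,\cdot)>U(\cdot-\tau_-)$. Lemma \ref{lem:trap}(b), applied from time $t_n+1$, contradicts the definition of $\tau_-$.

So $W$ converges uniformly to a translate of $U$. The rate is exponential by Lemma \ref{lem:mono}. Taking for $W$ another stacked front gives uniqueness of the speed and of the profile.
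\end{proof}

\subsection{Small asymmetry and unequal loci}

\begin{proof}[Proof of Corollary \ref{cor:unequal} and of Theorem \ref{thm:main}(iv), except for \eqref{bounds}]
By Theorem \ref{thm:stab}, a stable front continues to a $C^1$ family of stable fronts when the parameters vary. For (iv) we start from Proposition \ref{prop:stab0} and continue within stacked states. It remains to check the sign conditions. They persist on any fixed interval $[-R,R]$, so we consider $x\ge R$ with $R$ large. The other end is similar.

There $z$ is close to $1$, and
\[
Lu+\alpha_1u+rvw=0,\qquad Lv+\alpha_2v+rzu=0,\qquad Lw+\alpha_3w+rzu=0,
\]
where the $\alpha_i(x)$ are close to negative constants. We have $(vw)^-\le|w|v^-+|v|w^-$. So the negative parts $(u^-,v^-,w^-)$ form a subsolution of a cooperative system whose matrix is close to a triangular Hurwitz matrix. They vanish at $R$, hence on $[R,\infty)$ by the exterior maximum principle of the Appendix. This proves the corollary.

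In the stacked case, \eqref{eqD} gives in the same way $D>0$ on $[R,\infty)$. Hence $(Pe^{cx})'=ahe^{cx}<0$ there. If $P$ vanished, $p$ would afterwards increase to $0$, contradicting $p\ge0$. So $p'<0$.
\end{proof}

\section{The speed of the front}\label{s:speed}

\subsection{The two-sided bound}

\begin{proof}[Proof of \eqref{bounds} when $r\ge1+s$]
Let $U_0$ be the standing front of Section \ref{s:rest}, for the same $r$, in the variables $W$. The function $F$ is affine in $s$, so
\[
U_0''+\gamma U_0'+F(U_0)=\big(\gamma u'+2s\bp u,\ \ -\gamma z'+2spz\big),
\]
where $u,z,p$ refer to $U_0$. By \eqref{slopes}, this is positive for $\gamma=s$ and negative for $\gamma=\sqrt2\,s$. Lemma \ref{lem:trap}(a), applied to translates of $U_0$ and to the solution $U(x-ct)$, gives $s\le c\le\sqrt2\,s$.

Suppose that $c=s$. Letting $t\to\infty$ in Lemma \ref{lem:trap}(a), we find $U\ge U_0(\cdot-\tau)$ for some $\tau$, and we take the largest one. Since $U_0$ is a strict subsolution, \eqref{coop} excludes any contact. Lemma \ref{lem:trap}(b) then allows us to increase $\tau$, a contradiction. The case $c=\sqrt2\,s$ is excluded in the same way.
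\end{proof}

\begin{proof}[Proof of \eqref{bounds} for small $s$]
We differentiate \eqref{front} at $s=0$ along the family of Section \ref{s:motion}. With $c_1=dc/ds$, the derivative $\Phi$ of $(p,v)$ satisfies
\[
-\A_0\Phi=\big(h-c_1P,\ \ -\xi v\,(1-c_1j)\big).
\]
The right-hand side is in class (I), so we may replace $\Phi$ by its part in that class. By Proposition \ref{prop:shape}, the right-hand side is positive on $(0,\infty)$ if $c_1\le1$, and negative if $c_1\ge\sqrt2$. Both cases contradict Lemma \ref{lem:mp}(b). Hence $c=c_1s+o(s)$ with $1<c_1<\sqrt2$.
\end{proof}

\subsection{The direction of propagation}

The following result completes the proof of Theorem \ref{thm:main}(i).

\begin{prop}[The fitter type invades]
If $s>0$, every stacked front has $c>0$.
\end{prop}

\begin{proof}
Suppose that $c\le0$. For $\lambda\in\R$ and $y\ge0$, let the subscripts $\pm$ denote evaluation at $\lambda\pm y$. Set
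\[
\varphi=p_++p_--1,\qquad \zeta=v_+-v_-,\qquad d=p_--p_+\ge0 .
\]
Then $\xi_\pm=\varphi\mp d$ and $m_+-m_-=\varphi d$. As functions of $y$, these satisfy $\varphi'(0)=\zeta(0)=0$ and
\begin{align*}
\varphi''+(h_++h_--2d^2)\varphi+d\,\zeta&=c(P_++P_-)-s(h_++h_-),\\
\zeta''+c\zeta'-(r+\xi_+a_+)\zeta+d(r+4v_-)\varphi&=2c\,v'(\lambda-y)-2sd\,v_- .
\end{align*}
This system is cooperative. If $v'\ge0$ on $(-\infty,\lambda]$, its right-hand sides are negative for $y>0$. For $R$ large, its matrix sends $(2,3)$ to a negative vector wherever $\lambda+y\ge R$ and $\lambda-y\le-R$. The exterior maximum principle applies in that region.

Let $\Lambda$ be the set of $\lambda$ such that $v'>0$ on $(-\infty,\lambda]$ and $\varphi,\zeta\ge0$ on $[0,\infty)$. Where $\xi>0$ we have
\[
Lv'-(r+\xi a)v'=-\big(r\xi+2(2\xi+s)v\big)P<0 .
\]
Also $v'$ is positive at points arbitrarily close to $-\infty$. By the maximum principle, $v'>0$ on $(-\infty,-R]$, after enlarging $R$. For very negative $\lambda$ it follows that $\varphi,\zeta\ge0$ when $\lambda+y\le R$, and then for all $y$. So $\Lambda$ contains a neighbourhood of $-\infty$.

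The number $\lambda^*=\sup\{\lambda:(-\infty,\lambda]\subset\Lambda\}$ is finite, because $\varphi(0)=2p(\lambda)-1$. At $\lambda^*$, the strong maximum principle and Hopf's lemma give $\varphi>0$ on $[0,\infty)$, $\zeta>0$ on $(0,\infty)$, and $2v'(\lambda^*)=\zeta'(0)>0$. For $\lambda$ slightly larger these inequalities persist on any fixed bounded interval, and the exterior maximum principle covers the remaining $y$. This contradicts the definition of $\lambda^*$.
\end{proof}

\subsection{Strong and weak recombination}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By Lemma \ref{lem:comp}, it suffices to identify the limit of any convergent sequence of fronts.

As $r\to\infty$, equation \eqref{eqD} at a maximum of $D$ gives $D\le2\|P\|_\infty^2/(r-\frac12)\to0$. The limit solves $Lp+am=0$. The unique front of this equation has $P=m$ and $c=s$.

As $r\to0$, the limit satisfies $Lp+ah=0$ and $(L-\xi a)v=0$, with $0\le v\le m$. Identity \eqref{psi} uses only the first of these equations. It gives
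\[
(L-\xi a)\psi=-\big[2v+(2+a^2m/P^2)D\big]\psi<0 .
\]
By Lemma \ref{lem:mp}(a), $v=0$. Thus $Lp+2am=0$, and so $P=\sqrt2\,m$ and $c=\sqrt2\,s$.
\end{proof}

\subsection{The quasi-linkage equilibrium equation}

\begin{proof}[Proof of Theorem \ref{thm:qle}]
Let $\kappa=2/r$. We use the Cole--Hopf type substitution $\pi=H(p)$, where $H(0)=0$, $H(1)=1$ and $H''=\kappa aH'$. It turns \eqref{qle} into
\[
\pi_t=\pi_{xx}+(H'am)\big(H^{-1}(\pi)\big),
\]
which is bistable. Theorem \ref{thm:FM} gives everything except the bound on $c$.

Suppose that $s>0$ and $c\le s$. The front solves $Lp+ah=0$, now with $h=m+\kappa P^2$. We normalize it by $p(0)=p_*$. The ratio $\rho=P/m$ is bounded, since both end states are saddles.

We claim that $s\rho\ge c$. This is clear if $c\le0$. Otherwise let $\mu=c/s\in(0,1]$ and $I=\exp(\mu\int_0^xa)\le1$. Then
\[
\big(I(P-\mu m)\big)'=I\,a\,(h-\mu^2m).
\]
So $I(P-\mu m)$ increases on $x<0$, decreases on $x>0$, and vanishes at $\pm\infty$. It is therefore positive, which proves the claim.

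Let $Q(p)=p^{1-s}(1-p)^{1+s}$. (The factor $Q/m$ is the optimal weight for a single cline in the variational principle of \cite{BD}.) On each side of $p_*$ we use $\sigma=\log(Q(p_*)/Q(p))\in[0,\infty)$ as a variable, with subscript $+$ for $p>p_*$ and $-$ for $p<p_*$. As $Q/m$ is decreasing, $m_+>m_-$ for $\sigma>0$. From $\sigma'=-a\rho$ and $\rho'=a(1+\kappa m\rho^2-\rho^2)+\rho(s\rho-c)$ we get
\[
\frac{d\rho^2}{d\sigma}=2(1-\kappa m)\rho^2-2-\frac{2\rho(s\rho-c)}{a}.
\]
Hence $\Delta=\rho_+^2-\rho_-^2$ satisfies $\Delta(0)=0$ and $d\Delta/d\sigma<2(1-\kappa m_-)\Delta$ for $\sigma>0$. Since $m_-\to0$, it follows that $\Delta\to-\infty$. This contradicts the boundedness of $\rho$.
\end{proof}

\section{Conclusion and perspectives}\label{s:conc}

The discussion in \cite{AGRS} singles out three simplifying assumptions: selection weak relative to recombination, identical loci, and $p=q$. The first is not needed for existence. For uniqueness and stability it can be replaced by the explicit condition $r\ge S+s$. Under this condition, the other two assumptions can be relaxed locally: the front survives a small difference between the loci, and slightly separated clines come back together.

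We expect Theorem \ref{thm:main}(iii) to hold for every $r>0$, but we have not proved this. When $r<S+s$, the derivative $\partial_2F_1$ is negative near $W=\one$ and the comparison principle is lost. In that range, unless $s$ is small, uniqueness, stability among stacked states and the bounds \eqref{bounds} remain open. Uniqueness is open there for small $s$ as well. We also do not prove that the speed decreases with $r$, as the expansion in \cite{AGRS} suggests. The fate of clines that start far apart, or that belong to very different loci, is another open question.

\appendix
\section{Some tools}

\begin{thm}[Fife and McLeod \cite{FM}]\label{thm:FM}
Let $f\in C^1[0,1]$ satisfy $f(0)=f(1)=0$, $f'(0)<0$, $f'(1)<0$, $f<0$ on $(0,\alpha)$ and $f>0$ on $(\alpha,1)$. Then $p_t=p_{xx}+f(p)$ has a front connecting $1$ to $0$, with negative derivative. Its speed is unique, and its profile is unique up to translation. Every solution with continuous initial datum in $[0,1]$ such that $\liminf_{-\infty}p(0,\cdot)>\alpha>\limsup_{+\infty}p(0,\cdot)$ converges uniformly and exponentially to a translate of it.
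\end{thm}

Next, let $\Phi$ be a front of a system $W_t=W_{xx}+G(W)$ with $G$ smooth. Assume that $DG$ is Hurwitz (its eigenvalues have negative real parts) at both end states. Let $\mathcal L=L+DG(\Phi)$ act on bounded uniformly continuous functions. In some half-plane $\{\operatorname{Re}\lambda>-\omega\}$, $\omega>0$, its spectrum consists of finitely many eigenvalues of finite multiplicity, whose generalized eigenfunctions decay exponentially \cite[Chapter 5]{Hen}. The front is {\it spectrally stable} if $0$ is algebraically simple and is the only eigenvalue with $\operatorname{Re}\lambda\ge0$.

\begin{thm}[Stability and persistence]\label{thm:stab}
Let $\Phi$ be spectrally stable. Every solution starting uniformly close to $\Phi$ converges uniformly and exponentially to a translate of the front. If $G$ depends smoothly on parameters and keeps vanishing at the end states, then $(c,\Phi)$ continues to a $C^1$ family of spectrally stable fronts, the profiles being measured in the uniform $C^2$ norm.
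\end{thm}

The first statement is in \cite{Sat} and \cite[Section 5.4]{Hen}. The second follows from the implicit function theorem, since $(\dot c,\dot\Phi)\mapsto\mathcal L\dot\Phi+\dot c\,\Phi'$ is onto with kernel spanned by $(0,\Phi')$, and from the upper semicontinuity of the spectrum. The simple eigenvalue stays at $0$ by translation invariance.

\medskip

We also use the {\it exterior maximum principle}. Let $\A=L+B(x)$, where the matrix $B$ has nonnegative off-diagonal entries and $B(x)E<0$ on $[R,\infty)$ for a constant vector $E>0$. If $\A\Phi\ge0$ there, $\Phi(R)\le0$ and $\limsup_{+\infty}\Phi\le0$, then $\Phi\le0$. To see this, consider a positive maximum of $\Phi_i/E_i$. The drift may depend on the component. Such a vector $E$ exists whenever $B$ stays close to a Hurwitz matrix with nonnegative off-diagonal entries.

\begin{lem}[Positive supersolutions]\label{lem:mp}
Let $J$ be $\R$ or $(0,\infty)$, and $\A=L+B(x)$. Here $B$ is a continuous matrix of size $1$ or $2$, with positive off-diagonal entries in $J$ and Hurwitz limits at infinity. If $J=(0,\infty)$, each component carries a Dirichlet or a Neumann condition at $0$. Let $\Psi\in C^2(\overline J)$ be positive in $J$, satisfy the boundary conditions, and satisfy $\A\Psi\le0$.
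\begin{enumerate}
\item[(a)] Let $\Phi$ be locally Lipschitz, vanish at infinity, and satisfy the boundary conditions and $\A\Phi\ge0$. Then either $\Phi\le0$, or $\Phi$ is a positive multiple of $\Psi$ and $\A\Psi=0$.
\item[(b)] If $\A\Psi\not\equiv0$, there is no eigenvalue with $\operatorname{Re}\lambda\ge0$. If $\A\Psi=0$ and $\Psi$ vanishes at infinity, then $0$ is the only such eigenvalue, it is algebraically simple, and every $\Phi$ as in (a) satisfies $\A\Phi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $R$ large, and the least $\tau\ge0$ such that $\Phi\le\tau\Psi$ on $J\cap[-R,R]$. It is finite by Hopf's lemma. By the exterior maximum principle, the inequality holds on all of $J$. If $\tau>0$ and $\Phi\not\equiv\tau\Psi$, the strong maximum principle and Hopf's lemma allow us to decrease $\tau$, a contradiction.

(b) Let $\A\Phi=\lambda\Phi$ with $\operatorname{Re}\lambda\ge0$ and $\Phi\not\equiv0$. Kato's inequality gives $\A|\Phi|\ge0$, the modulus being taken componentwise. By (a), $\A\Psi=0$ and, after scaling, $\Phi_i=\Psi_ie^{\mathrm i\vartheta_i}$. Taking real parts in the equation,
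\[
(\operatorname{Re}\lambda)\Psi_i=-\Psi_i(\vartheta_i')^2+\sum_{l\ne i}B_{il}\Psi_l\big(\cos(\vartheta_l-\vartheta_i)-1\big).
\]
So the phases are constant and equal, $\Phi$ is a multiple of $\Psi$, and $\lambda=0$. Finally, if $\A\Psi=0$ and $\Psi$ vanishes at infinity, apply (a) to $\Phi+N\Psi$ with $N$ large. This shows that $\A\Phi\ge0$ forces $\A\Phi=0$. In particular $\A\Phi=\Psi$ has no solution.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGRS} M. Alfaro, Q. Griette, D. Roze and B. Sarels, The spatio-temporal dynamics of interacting genetic incompatibilities. Part I: The case of stacked underdominant clines, arXiv:2101.06008 (2021).
\bibitem{Bar79} N. H. Barton, The dynamics of hybrid zones, \emph{Heredity} 43 (1979), 341--359.
\bibitem{Bar83} N. H. Barton, Multilocus clines, \emph{Evolution} 37 (1983), 454--471.
\bibitem{Baz} A. D. Bazykin, Hypothetical mechanism of speciation, \emph{Evolution} 23 (1969), 685--687.
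\bibitem{BD} R. D. Benguria and M. C. Depassier, Speed of fronts of the reaction-diffusion equation, \emph{Phys. Rev. Lett.} 77 (1996), 1171--1173.
\bibitem{Bur} R. B\"urger, Two-locus clines on the real line with a step environment, arXiv:1708.03499 (2017).
\bibitem{Chen} X. Chen, Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations, \emph{Adv. Differential Equations} 2 (1997), 125--160.
\bibitem{FM} P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, \emph{Arch. Ration. Mech. Anal.} 65 (1977), 335--361.
\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the maximum principle, \emph{Comm. Math. Phys.} 68 (1979), 209--243.
\bibitem{Hen} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
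\bibitem{Sat} D. H. Sattinger, On the stability of waves of nonlinear parabolic systems, \emph{Adv. Math.} 22 (1976), 312--355.
\bibitem{Sla} M. Slatkin, Gene flow and selection in a two-locus system, \emph{Genetics} 81 (1975), 787--802.
\bibitem{SLB} L. Su, K.-Y. Lam and R. B\"urger, Two-locus clines maintained by diffusion and recombination in a heterogeneous environment, arXiv:1808.03665 (2018).
\bibitem{VVV} A. I. Volpert, V. A. Volpert and V. A. Volpert, \emph{Traveling Wave Solutions of Parabolic Systems}, Transl. Math. Monogr. 140, Amer. Math. Soc., 1994.
\end{thebibliography}

\end{document}
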